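\documentclass[leqno,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\End}{End}
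\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\let\phi\varphi
\let\epsilon\varepsilon
\let\into\hookrightarrow

\begin{document}

\title{Lifting powers of Frobenius modulo $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $d$ in characteristic $p$ which lifts modulo $p^2$ together with some power of its Frobenius. For the first power, a conjecture of Achinger, Witaszek and Zdanowicz predicts that a finite \'etale cover of $X$ is a toric fibration over an ordinary abelian variety. Terentiuk has raised the corresponding problem for higher powers. We show that for them this description fails, for every $p$ and every $d\ge2$, even if arbitrary abelian varieties are allowed.

For $p>d$ we prove two results in the positive direction. If $X$ is a Fano variety, then Frobenius itself lifts. In general, $X$ is separably uniruled or its tangent bundle is numerically flat. For $p\ge5$ we determine all surfaces on which a power of Frobenius lifts.
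\end{abstract}

\section{Introduction}

\subsection{Background}

A smooth projective variety over a perfect field $k$ of characteristic $p$ is called \emph{$F$-liftable} if it lifts to $W_2(k)$ together with its absolute Frobenius~$F$. Such a variety is $F$-split and satisfies Bott vanishing \cite{BTLM}. If its canonical class is numerically trivial, it is an \'etale quotient of an ordinary abelian variety by Mehta and Srinivas~\cite{MS}. Achinger, Witaszek and Zdanowicz \cite{AWZ1} conjecture that every $F$-liftable variety over an algebraically closed field has a finite \'etale cover which is a toric fibration over an ordinary abelian variety. They proved this for surfaces in \cite{AWZ2}, following earlier work of Xin~\cite{Xin}.

Here a \emph{toric fibration} over $A$ is a bundle $P\times^TZ\to A$, where $Z$ is a toric variety with torus $T$ and $P$ is a $T$-torsor over~$A$. Allowing non-split tori over $A$ would make no difference, because they split on a finite \'etale cover.

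\begin{definition}
For $n\ge1$ we call $X$ \emph{$F^n$-liftable} if it has a flat lift to $W_2(k)$ to which $F^n$ lifts. We call $X$ \emph{$F^\infty$-liftable} if this holds for some~$n$.
\end{definition}

Terentiuk \cite{Te} showed that a lift of any power of Frobenius yields a decompleted form of the Cartier transform of Ogus and Vologodsky. Motivated by the above conjecture, he asks about the structure of $F^\infty$-liftable varieties over $\BF_p$ \cite[Question~5.44]{Te}. Supersingular elliptic curves are $F^2$-liftable, so the word ``ordinary'' has to be dropped. We consider the problem in the resulting form.

\begin{question}\label{Q}
Does every $F^\infty$-liftable smooth projective variety have, over $\bar k$, a finite \'etale cover which is a toric fibration over an abelian variety?
\end{question}

\subsection{Main idea}

The theory of $F$-liftable varieties rests on the divided differential of the lift, which splits the Cartier operator. For a lift of $F^n$ with $n\ge2$ the divided differential takes values in exact forms, and it can vanish identically. We use two substitutes for it.

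The first is the obstruction to lifting~$F$. A power of $F$ lifts exactly when this class is killed by a Frobenius pullback. Such a condition descends along liftable purely inseparable covers, and this is the source of our counterexamples. It also makes a certain map out of the Deligne--Illusie decomposition vanish on all summands but one, which leads to a vanishing theorem.

The second is a filtration $N_\bullet$ of the cotangent bundle $\Omega$, together with embeddings $N_j/N_{j-1}\into F^j_*\Omega$. Pullback by $F^j$ multiplies slopes on a curve by~$p^j$. On the other hand, a Wronskian argument shows that the embedding allows a factor of at most $dp^{j-1}$. For $p>d$ this excludes positive slopes.

\subsection{Counterexamples}

\begin{theorem}[cf.\ Theorems \ref{Supersingular} and \ref{Counter}]\label{0Counter}
Every projective bundle over a supersingular elliptic curve is $F^\infty$-liftable. For every prime $p$ and every $d\ge2$ there is such a bundle of dimension $d$ over $\BF_p$ for which the answer to Question~\ref{Q} is negative.
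\end{theorem}

When $p$ divides $d$, there is even a counterexample which lifts to $\BZ_p$ together with~$F^2$ (see Example~\ref{SymExample}).

\subsection{Structure in arbitrary dimension}

Now let $k$ be algebraically closed, and let $X$ be smooth and projective of dimension~$d$.

\begin{theorem}[cf.\ Corollary \ref{Fano}]\label{0Fano}
Suppose that $X$ is a Fano variety and that $p>d$. If some power of $F$ lifts to a given lift of~$X$, then so does~$F$.
\end{theorem}

\begin{theorem}[cf.\ Theorem \ref{Dichotomy}]\label{0Dichotomy}
If $X$ is $F^\infty$-liftable and $p>d$, then $X$ is separably uniruled or its tangent bundle is numerically flat.
\end{theorem}

\subsection{Classification of surfaces}

For an elliptic curve $E$ let $V_E$ denote the non-split extension of $\CO_E$ by itself.

\begin{theorem}[cf.\ Section \ref{Surfaces}]\label{0Surfaces}
Let $p\ge5$. A smooth projective surface over $k$ is $F^\infty$-liftable if and only if it is one of the following:
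\begin{itemize}
\item[(a)] a toric surface,
\item[(b)] an abelian or a hyperelliptic surface,
\item[(c)] a $\BP^1$-bundle over a supersingular elliptic curve,
\item[(d)] a $\BP^1$-bundle over an ordinary elliptic curve $E$, other than $\BP(V_E)$.
\end{itemize}
\end{theorem}

Each of these surfaces has a finite \emph{flat} cover which is a toric fibration over an abelian variety. We do not know whether this persists in higher dimension, and we do not obtain a classification there. For Picard number one and $p>d$, Theorems \ref{0Fano} and \ref{0Dichotomy} reduce Question~\ref{Q} to two older problems. One is the conjecture of \cite{AWZ1}. The other is the question of Kanemitsu and Watanabe \cite{KW} whether a variety with numerically flat tangent bundle is an \'etale quotient of an abelian variety; for the $F$-split case see~\cite{EY}.

\subsection{Contents of the paper}

Section~\ref{General} sets up the obstruction class and derives its formal consequences. In Section~\ref{Vanishing} we prove the vanishing theorem and apply it to Fano varieties. Section~\ref{Tangent} is devoted to the filtration of the cotangent bundle. In Section~\ref{Bundles} we study projective bundles over elliptic curves and construct the counterexamples; this uses only Section~\ref{General}. The surfaces are classified in Section~\ref{Surfaces}.

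\section{General properties of Frobenius lifts}\label{General}

\subsection{Notation}

Let $k$ be a perfect field of characteristic~$p$. Varieties are assumed to be smooth, projective and geometrically connected. Let $X$ be a variety of dimension $d\ge1$. We write $\Omega^j$ for its sheaf of $j$-forms, $\Omega:=\Omega^1$, and $T_X$ for the tangent bundle. Throughout, $q:=p^n$.

For $j\ge0$ set $\CA_j:=F^j_*\CO_X$. The $p$-th power map gives inclusions
\[
\CO_X=\CA_0\subset\CA_1\subset\CA_2\subset\dots
\]
of $\CO_X$-algebras, and each term is a subbundle of the next. For $j\ge1$ the differential is an $\CO_X$-linear map $\rd\colon\CA_j\to F^j_*\Omega$ with kernel~$\CA_{j-1}$. The variety $X$ is \emph{$F$-split} if $\CA_0$ is a direct summand of~$\CA_1$. In that case all the above inclusions split.

A \emph{lift} of $X$ is a flat $W_2(k)$-scheme $\tilde X$ whose special fiber is identified with~$X$. Multiplication by $p$ identifies $\CO_X$ with $p\CO_{\tilde X}$, and $\tilde f$ always denotes a lift of a function~$f$. A \emph{lift of $F^n$} is an endomorphism $\phi$ of $\tilde X$ which restricts to~$F^n$. It is the identity on the underlying space, so it is determined by the endomorphism $\phi^*$ of~$\CO_{\tilde X}$. Such lifts exist locally and form a torsor under $\mathcal Hom(\Omega,\CA_n)$. Explicitly, we write $\phi'-\phi=\eta$ if
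\[
\phi'^*\tilde f-\phi^*\tilde f=p\,\eta(\rd f)\qquad\text{for all }\tilde f.
\]

\subsection{The obstruction class}

For $n=1$ the contents of this subsection can be found in \cite[\S2]{DI} and \cite[Appendix]{MS}. Let $\psi$ be a local lift of $F$ and write $\psi^*\tilde f=\tilde f^p+p\,\delta(\tilde f)$. Since $\tilde f^p$ depends only on~$f$, we have $(\psi^n)^*\tilde f=\tilde f^q+p\,\delta(\tilde f)^{q/p}$. For a second local lift $\psi'$ it follows that
\begin{equation}\label{PowerDiff}
\psi'^n-\psi^n=\psi'-\psi
\end{equation}
under the inclusion $\CA_1\subset\CA_n$. The formula $\xi_\psi(\rd f):=f^{p-1}\rd f+\rd\delta(\tilde f)$ defines an $\CO_X$-linear map $\xi_\psi\colon\Omega\to F_*\Omega$. It takes values in closed forms, is a section of the Cartier operator, and satisfies
\begin{equation}\label{XiDiff}
\xi_{\psi'}-\xi_\psi=\rd\circ(\psi'-\psi).
\end{equation}

Choose lifts $\psi_a$ of $F$ on the members of an open covering of~$\tilde X$. Let $o(\tilde X)\in\Ext^1(\Omega,\CA_1)$ be the class of the cocycle $(\psi_b-\psi_a)$, and let $o_n(\tilde X)$ be its image in $\Ext^1(\Omega,\CA_n)$.

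\begin{proposition}\label{Criterion}
Let $\tilde X$ be a lift of~$X$.
\begin{itemize}
\item[(a)] The morphism $F^n$ lifts to $\tilde X$ if and only if $o_n(\tilde X)=0$.
\item[(b)] The variety $X$ is $F^n$-liftable if and only if $o_n(\tilde X)$ lies in the image of the map $\Ext^1(\Omega,\CO_X)\to\Ext^1(\Omega,\CA_n)$.
\item[(c)] If $X$ is $F$-split and $F^n$ lifts to $\tilde X$, then $F$ lifts to~$\tilde X$. Moreover $\tilde X$ is then, up to isomorphism, the only lift of $X$ to which $F^n$ lifts.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{PowerDiff} the torsor of lifts of $F^n$ has class $o_n(\tilde X)$, which proves~(a). The isomorphism classes of lifts of $X$ form a torsor under $\Ext^1(\Omega,\CO_X)$. For a local vector field $\theta$ we have
\[
(1-p\theta)\,\psi^*\,(1+p\theta)\tilde f=\psi^*\tilde f+p\,\theta(f)^p.
\]
Hence regluing $\tilde X$ by a class $\tau$ changes $o(\tilde X)$ by the image of $\tau$, up to a sign depending on conventions. This gives~(b). Assertion (c) follows because $\CA_1$ and $\CA_0$ are then direct summands of~$\CA_n$.
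\end{proof}

\begin{example}\label{Abelian}
Every abelian variety $A$ is $F^\infty$-liftable. Indeed, $A$ has a lift \cite{Oo}. As $\Omega$ is trivial, each group $\Ext^1(\Omega,\CA_j)$ is a sum of $d$ copies of $H^1(A,\CO_A)$, and the transition maps are given by Frobenius. For large $n$ the maps $F^{n-1}$ and $F^n$ on $H^1(A,\CO_A)$ have the same image, so Proposition~\ref{Criterion}~(b) applies. If $A$ is a supersingular elliptic curve, Frobenius is zero on $H^1(A,\CO_A)$, and hence $F^2$ lifts to every lift of~$A$.
\end{example}

\subsection{Covers and fibrations}

For $n=1$, statements like the first two below appear in \cite[\S3.3]{AWZ1}.

\begin{lemma}\label{Permanence}
Let $\pi\colon Y\to X$ be a surjective morphism of varieties.
\begin{itemize}
\item[(a)] Suppose that $\pi_*\CO_Y=\CO_X$ and $R^1\pi_*\CO_Y=0$. Then any lift of $(Y,F^n)$ induces compatible lifts of $(X,F^n)$ and of~$\pi$.
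\item[(b)] Suppose that $\pi$ is finite \'etale of degree prime to~$p$. If $Y$ is $F^n$-liftable, so is~$X$. Likewise, if $X_{\bar k}$ is $F^n$-liftable, so is~$X$.
\item[(c)] Suppose that $\pi$ is finite and purely inseparable and lifts to a morphism $\tilde\pi\colon\tilde Y\to\tilde X$. If a power of $F$ lifts to~$\tilde Y$, then a power of $F$ lifts to~$\tilde X$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the sequence $0\to\CO_Y\to\CO_{\tilde Y}\to\CO_Y\to0$ remains exact under~$\pi_*$. Thus $\pi_*\CO_{\tilde Y}$ is the structure sheaf of a lift of~$X$, and $\pi_*(\phi^*)$ is a lift of $F^n$ to it.

In (b), the sheaves $\Omega$ and $\CA_j$ on $X$ pull back to the corresponding sheaves on~$Y$. For every vector bundle $V$ the trace makes $H^i(X,V)$ a direct summand of $H^i(Y,\pi^*V)$, functorially in~$V$. Therefore the obstruction in $H^2(X,T_X)$ to lifting $X$ vanishes. A lift $\tilde X$ induces a lift $\tilde Y$ with $o_n(\tilde Y)=\pi^*o_n(\tilde X)$, and the condition in Proposition~\ref{Criterion}~(b) descends from $Y$ to~$X$. For $X_{\bar k}$ the same argument works with a $k$-linear retraction $\bar k\to k$ in place of the trace.

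For (c), identify $\Ext^1(\Omega,\CA_n)$ with $H^1(X,F^{n*}T_X)$, so that $o_{n+e}(\tilde X)=F^{e*}o_n(\tilde X)$. The morphism $F^n\circ\pi=\pi\circ F^n$ has the local lifts $\psi_a^n\circ\tilde\pi$. Hence the obstruction to lifting it to a morphism $\tilde Y\to\tilde X$ is $\pi^*o_n(\tilde X)$. If $F^n$ lifts to~$\tilde Y$, this obstruction vanishes. Since $X$ is normal, we have $\CO_Y^{p^e}\subset\CO_X$ for some~$e$. Thus $F^e\colon X\to X$ factors through~$\pi$, and so $o_{n+e}(\tilde X)=0$.
\end{proof}

From now on $k$ is algebraically closed, except where varieties over $\BF_p$ are named explicitly.

\section{A vanishing theorem}\label{Vanishing}

\subsection{The decomposition of the de Rham complex}

Assume that $p>d$ and fix a lift~$\tilde X$. By Deligne and Illusie \cite[Th\'eor\`eme 2.1]{DI} there is an isomorphism
\[
\sum_j\kappa^j\colon\ \bigoplus_{j=0}^d\Omega^j[-j]\ \stackrel{\sim}{\longrightarrow}\ F_*\Omega^\bullet
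\]
in the derived category of $\CO_X$-modules, which is constructed as follows. The map $\kappa^0$ is the inclusion $\CA_0\subset\CA_1$. The map $\kappa^1$ is represented by the \v Cech cocycle with components $\xi_{\psi_a}$ and $\psi_b-\psi_a$. For $j\ge2$ the map $\kappa^j$ is the composite of the antisymmetrization $\Omega^j[-j]\to(\Omega[-1])^{\otimes j}$, the map $(\kappa^1)^{\otimes j}$, and the product in $F_*\Omega^\bullet$.

Let $\epsilon_n\colon F_*\Omega^\bullet\to\CA_1\subset\CA_n$ be the projection to the term of degree zero.

\begin{lemma}\label{Killed}
If $F^n$ lifts to $\tilde X$, then $\epsilon_n\circ\kappa^j=0$ for all $j\ge1$.
\end{lemma}

\begin{proof}
By construction $\epsilon_n\circ\kappa^1=\pm o_n(\tilde X)$, which is zero. As $\epsilon_n$ is a homomorphism of differential graded algebras, $\epsilon_n\circ\kappa^j$ factors through $(\epsilon_n\circ\kappa^1)^{\otimes j}$.
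\end{proof}

\subsection{Vanishing and Frobenius splitting}

A lift of $X$ alone gives $H^i(X,\Omega^j\otimes L^{-1})=0$ for $L$ ample and $i+j<d$, by \cite[Corollaire 2.8]{DI}. A lift of a power of Frobenius gives one more diagonal. The descending induction below follows the pattern of Raynaud's proof of that corollary.

\begin{theorem}\label{VanishingThm}
Suppose that $X$ is $F^\infty$-liftable and $p>d$. For every ample line bundle~$L$,
\begin{itemize}
\item[(a)] $H^{d-j}(X,\Omega^j\otimes L^{-1})=0$ for all $j\ge1$, and
\item[(b)] the Frobenius map $H^d(X,L^{-1})\to H^d(X,L^{-p})$ is injective.
\end{itemize}
\end{theorem}

\begin{proof}
Choose $\tilde X$ and $n$ such that $F^n$ lifts to~$\tilde X$. The maps $\kappa^j$ induce a decomposition
\[
\BH:=\BH^d(X,F_*\Omega^\bullet\otimes L^{-1})\ \cong\ \bigoplus_{j=0}^dH^{d-j}(X,\Omega^j\otimes L^{-1}).
\]
The terms of the complex $F_*\Omega^\bullet\otimes L^{-1}$ are the sheaves $F_*(\Omega^j\otimes L^{-p})$. If (a) holds for~$L^p$, then the subcomplex of terms of degree $\ge1$ has no hypercohomology in degree~$d$. Hence the map
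\begin{equation}\label{Edge}
\epsilon_1\colon\ \BH\longrightarrow H^d(X,\CA_1\otimes L^{-1})=H^d(X,L^{-p})
\end{equation}
is injective. Restricting it to the summand $j=0$, we see that (a) for $L^p$ implies (b) for~$L$.

By Serre duality and Serre vanishing, (a) holds for $L^{p^e}$ whenever $e$ is large. By descending induction it therefore suffices to prove (a) for $L$ under the assumption that it holds for $L^{p^e}$ for all $e\ge1$. By the first paragraph, \eqref{Edge} is then injective, and (b) holds for all $L^{p^e}$ with $e\ge0$. Thus the composite
\[
\epsilon_n\colon\ \BH\to H^d(X,L^{-p})\to H^d(X,L^{-p^2})\to\dots\to H^d(X,L^{-q})
\]
is injective. By Lemma~\ref{Killed} it vanishes on the summands with $j\ge1$. These summands are therefore zero.
\end{proof}

\begin{corollary}\label{Fano}
Let $X$ be a Fano variety with $p>d$. If a power of $F$ lifts to~$\tilde X$, then $X$ is $F$-split and $F$ lifts to~$\tilde X$.
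\end{corollary}

\begin{proof}
Apply Theorem~\ref{VanishingThm}~(b) to $L=\omega_X^{-1}$. It says that $H^d(X,\omega_X)\to H^d(X,\CA_1\otimes\omega_X)$ is injective. By Serre duality the restriction map $\Hom(\CA_1,\CO_X)\to\Hom(\CO_X,\CO_X)$ is surjective, so $X$ is $F$-split. Now use Proposition~\ref{Criterion}~(c).
\end{proof}

\section{The filtration of the cotangent bundle}\label{Tangent}

\subsection{The filtration}

Fix a lift $\tilde X$ and a lift $\phi$ of $F^n$ to it.

\begin{construction}\label{Filtration}
For a local lift $\psi$ of $F$ set $\eta_\psi:=\phi-\psi^n\colon\Omega\to\CA_n$. By \eqref{PowerDiff} the difference $\eta_\psi-\eta_{\psi'}=\psi'-\psi$ has values in~$\CA_1$. The $\eta_\psi$ therefore glue to a homomorphism of vector bundles
\[
u\colon\Omega\longrightarrow\CA_n/\CA_1 .
\]
Set $N_0:=0$ and $N_j:=u^{-1}(\CA_j/\CA_1)$ for $1\le j\le n$, so that $N_n=\Omega$. Define $\xi_j\colon N_j\to F^j_*\Omega$ by
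\begin{equation}\label{Xij}
\xi_1:=\xi_\psi+\rd\circ\eta_\psi,\qquad\qquad \xi_j:=\rd\circ u\quad\text{for }j\ge2.
\end{equation}
By \eqref{XiDiff} the first expression is independent of~$\psi$. Its composite with the Cartier operator is the inclusion $N_1\subset\Omega$, so it is injective. For $j\ge2$ the kernel of $\xi_j$ is $N_{j-1}$. Writing $M_j:=N_j/N_{j-1}$, we obtain for all $j$ embeddings
\[
\xi_j\colon M_j\into F^j_*\Omega.
\]
In particular the sheaves $M_j$ are torsion free.
\end{construction}

\begin{remark}\label{BaseChange}
The $N_j$ need not be subbundles, but all maps in \eqref{Xij} are linear maps of vector bundles. Let $f\colon C\to X$ be a morphism, and let $S\subset f^*\Omega$ be a subsheaf which $f^*u$ maps into $f^*(\CA_j/\CA_1)$. Then the pullbacks of these formulas define a homomorphism $S\to f^*F^j_*\Omega$ on all of~$C$.
\end{remark}

\subsection{Wronskians}

For a vector bundle $V$ let $\CP^a(V)$ be its bundle of principal parts of order~$a$. It has a filtration with quotients $\Sym^b\Omega\otimes V$ for $0\le b\le a$. If $I$ is the ideal of the diagonal and $a<p^j$, the Frobenius power $I^{[p^j]}$ is contained in~$I^{a+1}$. This gives a natural map $F^{j*}F^j_*V\to\CP^a(V)$. The next lemma is a form of the classical Wronskian criterion in characteristic~$p$; compare~\cite{GV}.

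\begin{lemma}\label{Wronskian}
Let $M\subset F^j_*V$ be a subsheaf of rank $r\ge1$, where $j\ge1$, and suppose that $(r-1)p^{j-1}\le a<p^j$. Then $F^{j*}M\to\CP^a(V)$ is injective at the generic point.
\end{lemma}

\begin{proof}
Let $K$ be the function field of~$X$. Choose a separating transcendence basis, with Hasse derivatives $\partial_\nu^{(t)}$, and trivialize $V$ at the generic point. A generic basis of $M$ then consists of vectors $m_1,\dots,m_r$ with entries in $K$ that are linearly independent over~$K^{p^j}$. For $s\ge0$ put
\[
W_s:=\Bigl\{c\in K^r\Bigm|\sum_ic_i\,D(m_i)=0\text{ for all differential operators $D$ of order}\le s\Bigr\}.
\]
The kernel in question is $W_a$, and $\dim W_0\le r-1$. Set $b:=p^{j-1}$. It suffices to show that $W_s=W_{s+b}$ implies $W_s=0$.

So assume that $W_s=W_{s+b}$, and let $c\in W_s$. We show by induction on $t\le b$ that $\partial_\nu^{(t)}c\in W_s$. For $D$ of order $\le s$ the Leibniz rule gives
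\[
\sum_{t'=0}^t\ \sum_i\partial_\nu^{(t')}(c_i)\cdot\partial_\nu^{(t-t')}D(m_i)=0.
\]
For $t'<t$ the inner sum vanishes, because $\partial_\nu^{(t')}c\in W_s=W_{s+b}$. So it also vanishes for $t'=t$, as claimed.

If $W_s\neq0$, choose a non-zero $c\in W_s$ with minimal support and with one entry equal to~$1$. Minimality forces $\partial_\nu^{(t)}c=0$ for all $\nu$ and $1\le t\le b$. Hence $c$ has entries in~$K^{p^j}$, contradicting the independence of the~$m_i$.
\end{proof}

\subsection{Positivity of the tangent bundle}

Assume that $p>d$ and set $a_j:=(d-1)p^{j-1}$. By Lemma~\ref{Wronskian} the embeddings $\xi_j$ induce generically injective maps
\[
\theta_j\colon F^{j*}M_j\longrightarrow\CP^{a_j}(\Omega).
\]
Let $U\subset X$ be the dense open subset where all $M_j$ are locally free and all $\theta_j$ are injective on fibers.

A vector bundle is \emph{numerically flat} if it and its dual are nef. We use the following three results.
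\begin{itemize}
\item[(S1)] For a vector bundle on a smooth projective curve, some Frobenius pullback has a Harder--Narasimhan filtration with strongly semistable quotients \cite[Theorem~2.7]{La1}. The bundle is nef if and only if these quotients have slopes $\ge0$.
\item[(S2)] Tensor products and symmetric powers of strongly semistable bundles on a curve are strongly semistable \cite[\S3]{RR}.
\item[(S3)] Let $H$ be an ample divisor on a variety of dimension $d\ge2$. A vector bundle $V$ is numerically flat if and only if it is strongly $H$-semistable and ${\rm ch}_1(V)H^{d-1}={\rm ch}_2(V)H^{d-2}=0$ \cite[Proposition~5.1]{La2}.
\end{itemize}

\begin{proposition}\label{Nef}
Let $f\colon C\to X$ be a morphism from a smooth projective curve whose image meets~$U$. Then $f^*T_X$ is nef.
\end{proposition}

\begin{proof}
After composing $f$ with a power of the Frobenius of the curve, we may assume by (S1) that the Harder--Narasimhan quotients of $f^*\Omega$ are strongly semistable. Let $S\subset f^*\Omega$ be the first step of that filtration and $\lambda$ its slope. Suppose that $\lambda>0$.

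Over $U$ the $N_j$ are subbundles. Let $j\ge1$ be minimal such that $S\subset f^*N_j$ over $f^{-1}(U)$. Then $f^*u$ maps $S$ into the subbundle $f^*(\CA_j/\CA_1)$ over $f^{-1}(U)$, and hence over all of~$C$. Remark~\ref{BaseChange} provides a map $S\to f^*F^j_*\Omega$. Pulling it back by $F^j$ we obtain a homomorphism
\[
F^{j*}S\longrightarrow f^*F^{j*}F^j_*\Omega\longrightarrow f^*\CP^{a_j}(\Omega).
\]
Over $f^{-1}(U)$ it is the composite of the non-zero map $F^{j*}S\to f^*F^{j*}M_j$ with the injective map $f^*\theta_j$. So it is non-zero.

Its source is semistable of slope $p^j\lambda$. By (S2) all subsheaves of $f^*(\Sym^b\Omega\otimes\Omega)$ have slope at most $(b+1)\lambda$, so all subsheaves of its target have slope at most $(a_j+1)\lambda$. Therefore
\[
p^j\ \le\ (d-1)p^{j-1}+1\ \le\ dp^{j-1},
\]
which contradicts $p>d$. Thus $\lambda\le0$, and $f^*T_X$ is nef.
\end{proof}

\begin{theorem}\label{Dichotomy}
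If $X$ is $F^\infty$-liftable and $p>d$, then $X$ is separably uniruled or $T_X$ is numerically flat.
\end{theorem}

\begin{proof}
Fix a very ample divisor~$H$, and let $C$ be any smooth curve which meets $U$ and is an intersection of $d-1$ members of~$|H|$. If $K_X\cdot C<0$, then by bend and break there is a rational curve through every point of $C$ \cite[II.5.14]{Ko}. In particular some rational curve meets~$U$. It is free by Proposition~\ref{Nef}, so $X$ is separably uniruled \cite[IV.1.9]{Ko}.

Now suppose that $K_X\cdot C\ge0$. Then $T_X|_C$ is nef of degree $\le0$, hence strongly semistable of degree~$0$. For $d=1$ this finishes the proof, so let $d\ge2$. By (S2) all Frobenius pullbacks of the bundles $\CP^a(\Omega)$ are semistable of degree $0$ on every such curve~$C$. They are therefore $H$-semistable of degree~$0$. For $a=0$ this says that $\Omega$ is strongly $H$-semistable.

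Since $\theta_j$ is generically injective, we get $\deg_HM_j\le0$ for all~$j$. These degrees add up to $\deg_H\Omega=0$, so they all vanish. If $\theta_j$ dropped rank along a divisor, the saturation of its image would have positive degree, which is impossible. As the $M_j$ are torsion free, it follows that $X\smallsetminus U$ has codimension at least~$2$.

Let $\Sigma$ be a smooth surface cut out by $d-2$ general members of~$|H|$. Then $\Sigma\smallsetminus U$ is finite, so $T_X|_\Sigma$ is nef by Proposition~\ref{Nef}. Its determinant is nef of $H$-degree zero, hence numerically trivial. Thus $T_X$ is strongly semistable of degree zero on every smooth curve mapping to~$\Sigma$, that is, $T_X|_\Sigma$ is numerically flat. By (S3) on $\Sigma$ we obtain ${\rm ch}_2(T_X)H^{d-2}=0$, and by (S3) on $X$ the bundle $T_X$ is numerically flat.
\end{proof}

For $d=1$ the theorem says that an $F^\infty$-liftable curve has genus at most one. This case also follows from Buium's theorem that the first $p$-jet space of a curve of higher genus is affine modulo~$p$~\cite{Bu}.

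\section{Projective bundles over elliptic curves}\label{Bundles}

In this section $p$ is arbitrary unless stated otherwise, and $E$ is an elliptic curve over~$k$. Recall that $[p]^*$ is zero on $H^1(E,\CO_E)$, and that a non-trivial line bundle of degree zero on $E$ has no cohomology.

\subsection{The supersingular case}

\begin{lemma}\label{Split}
For an indecomposable vector bundle $V$ on $E$ there is an integer $m\ge1$ such that $[m]^*V$ is a direct sum of line bundles of equal degree.
\end{lemma}

\begin{proof}
Harder--Narasimhan filtrations on $E$ split, so $V$ is semistable. Semistability is preserved by separable pullback, and also by Frobenius pullback because $\Omega_E$ is trivial. If $r$ is the rank of~$V$, then $[r]^*V$ is thus semistable of integral slope. By Atiyah \cite{At} it is a direct sum of bundles $L\otimes V'$, where $L$ is a line bundle and $V'$ is an iterated extension of copies of~$\CO_E$. Each $V'$ becomes trivial after pullback by~$[p^r]$.
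\end{proof}

\begin{theorem}\label{Supersingular}
If $E$ is supersingular, then $\BP(V)$ is $F^\infty$-liftable for every non-zero vector bundle $V$ on~$E$.
\end{theorem}

\begin{proof}
By Lemma~\ref{Permanence}~(b) we may replace $V$ by $[m]^*V$ for any $m$ prime to~$p$. By Lemma~\ref{Split} we may therefore assume that $V=\bigoplus_iV_i$, where for some $e$ each $[p^e]^*V_i$ is a direct sum of line bundles of equal degree.

Lift $E$ to an elliptic curve $\tilde E$ over $W_2(k)$. Lift each $V_i$ to a vector bundle~$\tilde V_i$, which is possible on a curve, and set $\tilde V:=\bigoplus_i\tilde V_i$. The lift $[p^e]^*\tilde V_i$ differs from a direct sum of lifted line bundles by a class in $H^1(E,\mathcal End([p^e]^*V_i))$. The sheaf $\mathcal End([p^e]^*V_i)$ is a direct sum of line bundles of degree zero, so this class is killed by~$[p]^*$. Hence
\[
[p^{e+1}]^*\tilde V\ \cong\ \tilde L_1\oplus\dots\oplus\tilde L_r
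\]
for certain line bundles $\tilde L_a$ on~$\tilde E$. Let $\tilde Y$ be the projective bundle of this sum. As $E$ is supersingular, the natural morphism $\tilde Y\to\BP(\tilde V)$ reduces to a finite purely inseparable morphism. By Lemma~\ref{Permanence}~(c) it suffices to lift a power of $F$ to~$\tilde Y$.

By Example~\ref{Abelian} there is a lift $\chi$ of $F^2$ to~$\tilde E$. For any line bundle $\tilde L$ on $\tilde E$ we have $\chi^*\tilde L\cong\tilde L^{p^2}\otimes\tilde N$, where $\tilde N$ lies in
\[
\ker\bigl({\rm Pic}(\tilde E)\to{\rm Pic}(E)\bigr)\cong H^1(E,\CO_E).
\]
This group is killed by~$p$. It is also killed by~$\chi^*$, which acts on it as~$F^2$. Consequently $\phi:=\chi^2$ satisfies $\phi^*\tilde L\cong\tilde L^{p^4}$. After rescaling, this isomorphism lifts the canonical one on~$E$. Using such isomorphisms for all $\tilde L_a$, the map which raises the homogeneous coordinates to the power $p^4$ defines an endomorphism of $\tilde Y$ over~$\phi$. It lifts~$F^4$.
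\end{proof}

\subsection{The counterexamples}

For every $p$ there is an elliptic curve $E_0$ over $\BF_p$ whose Frobenius has trace zero \cite[Theorem~4.1]{Wa}. It is supersingular. We fix one.

\begin{theorem}\label{Counter}
Let $d\ge2$ and $X:=\BP(V_{E_0}\oplus\CO_{E_0}^{\oplus(d-2)})$. Then $X$ is a variety of dimension $d$ over $\BF_p$ which lifts to $\BZ/p^2$ together with a power of Frobenius. No finite \'etale cover of $X_{\bar\BF_p}$ is a toric fibration over an abelian variety.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{Supersingular} and Lemma~\ref{Permanence}~(b).

Let $Y$ be a connected finite \'etale cover of $X_{\bar\BF_p}$. A projective bundle has the same fundamental group as its base, so $Y$ is the pullback of $X_{\bar\BF_p}$ along an \'etale isogeny $E'\to E_{0,\bar\BF_p}$. Since $E'$ has no points of order~$p$, the degree of this isogeny is prime to~$p$. Pullback is thus injective on $H^1(\CO)$, and
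\[
Y=\BP(V')\qquad\text{with}\qquad V'=V_{E'}\oplus\CO_{E'}^{\oplus(d-2)}.
\]
Suppose that $Y=P\times^TZ$ is a toric fibration over an abelian variety~$A$. Morphisms from rational varieties to abelian varieties are constant, so $Y\to A$ and $Y\to E'$ have the same fibers and may be identified. Then $Z\cong\BP^{d-1}$, and $T$ is a maximal torus of ${\rm PGL}_d$. Its $d$ fixed points give $d$ sections of $\BP(V')$ which span every fiber. Hence $V'$ is a direct sum of line bundles. This contradicts the Krull--Schmidt theorem, because $V_{E'}$ is indecomposable.
\end{proof}

\begin{example}\label{SymExample}
Suppose that $p$ divides~$d$. Let $\mathcal E$ be an elliptic curve over $\BZ_p$ lifting~$E_0$. On $E_0$ we have $F^2=[-p]$. Hence $[-p]$ induces an endomorphism of the smooth projective $\BZ_p$-scheme $\Sym^d\mathcal E$ which lifts~$F^2$. Over $\bar\BF_p$ the variety $\Sym^dE_0$ is the projective bundle of an indecomposable bundle of rank $d$ and degree prime to~$d$ \cite{At}. The pullback of this bundle under an isogeny of degree prime to $p$ is semistable of non-integral slope, so it is not a sum of line bundles. As in the preceding proof, $\Sym^dE_0$ gives a negative answer to Question~\ref{Q}.
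\end{example}

\subsection{The ordinary case}

Over an ordinary curve the surface $\BP(V_E)$ behaves in the opposite way. For the first power of Frobenius this is shown in \cite[\S6]{AWZ2}, by means of the same \'etale cover.

\begin{proposition}\label{Ordinary}
Let $p$ be odd and $E$ ordinary. A $\BP^1$-bundle $X$ over $E$ is $F^\infty$-liftable if and only if it is not isomorphic to $\BP(V_E)$.
\end{proposition}

\begin{proof}
Write $X=\BP(V)$. By \cite{At} we may assume that $V$ is decomposable, or stable of odd degree, or equal to~$V_E$. In the first case $X$ is a toric fibration over an ordinary abelian variety and hence $F$-liftable \cite[\S3.1]{AWZ1}. In the second case $[2]^*V$ is semistable of even degree. If it were a twist of $V_E$, its unique line subbundle of maximal degree would descend to~$V$, contrary to stability. So it is decomposable, and $X$ is $F$-liftable by Lemma~\ref{Permanence}~(b).

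Now let $X=\BP(V_E)$, and suppose that $(X,F^n)$ lifts. As $E$ is ordinary, $H^1(E,\CO_E)$ is spanned by the class of an \'etale $\BZ/p$-cover $E'\to E$. Thus $X$ is the quotient of $Y:=E'\times\BP^1$ by a fixed point free automorphism $\gamma$ of order~$p$, which acts on $\BP^1$ by $z\mapsto z+1$. \'Etale covers lift uniquely. We therefore obtain a lift $(\tilde Y,\phi)$ of $(Y,F^n)$ and a lift $\tilde\gamma$ of $\gamma$ which has order $p$ and commutes with~$\phi$.

The surface $Y$ is $F$-split. By Proposition~\ref{Criterion}~(c) its lift $\tilde Y$ must be the product of the canonical lift of $E'$ with $\BP^1_{W_2(k)}$. Two lifts of a morphism $Y\to\BP^1$ differ by a section of the pullback of $T_{\BP^1}=\CO(2)$. Hence
\[
\phi^*z=z^q+p\,g(z),\qquad\tilde\gamma^*z=z+1+p\,h(z),
\]
with polynomials $g,h\in k[z]$ of degrees $\le2q$ and $\le2$, respectively. The equality $\tilde\gamma^*\phi^*z=\phi^*\tilde\gamma^*z$ reads
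\[
g(z+1)-g(z)=h(z)^q-\frac{(z+1)^q-z^q-1}{p}\qquad\text{in }k[z].
\]
Comparing the coefficients of $z^{2q}$ shows that $\deg h\le1$. As $p$ is odd, we get $\sum_{i\in\BF_p}h(z+i)=0$. But then
\[
(\tilde\gamma^p)^*z=z+p+p\sum_{i\in\BF_p}h(z+i)=z+p\neq z,
\]
which is a contradiction.
\end{proof}

\section{Surfaces}\label{Surfaces}

By Lemma~\ref{Permanence}~(a), contracting a $(-1)$-curve preserves $F^\infty$-liftability.

\subsection{Blow-ups of elliptic ruled surfaces}

\begin{lemma}\label{Order}
Let $\phi$ be a lift of $F^n$ to a lift of an elliptic curve~$E$. Let $t$ be a uniformizer at a point $y\in E$, and write $\phi^*\tilde t=\tilde t^{\,q}+p\,g$. Then $g-g(y)$ has order less than $q$ at~$y$.
\end{lemma}

\begin{proof}
Apply Construction~\ref{Filtration}. As $\Omega$ has rank one, we have $M_j=\Omega$ for exactly one $j\ge1$. The adjoint $F^{j*}\Omega\to\Omega$ of $\xi_j$ is a non-zero map of trivial line bundles. So the form $\xi_j(\rd t)$ does not vanish at~$y$.

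Near $y$ choose the lift $\psi$ of $F$ with $\psi^*\tilde t=\tilde t^{\,p}$. Then $\eta_\psi(\rd t)=g$, and this section of $\CA_n$ lies in~$\CA_j$. In other words $g=w^{p^{n-j}}$ for a function~$w$. By \eqref{Xij} the form $\xi_j(\rd t)$ equals $t^{p-1}\rd t+\rd w$ if $j=1$, and $\rd w$ otherwise. In both cases $w-w(y)$ is a uniformizer, so $g-g(y)$ has order $p^{n-j}$.
\end{proof}

\begin{proposition}\label{BlowUp}
The blow-up $X$ of a $\BP^1$-bundle over an elliptic curve $E$ in a point is not $F^\infty$-liftable.
\end{proposition}

\begin{proof}
Suppose that $(\tilde X,\phi)$ lifts $(X,F^n)$. By Lemma~\ref{Permanence}~(a) it induces a compatible lift of $(E,F^n)$. Let $x$ be the node of the singular fiber of $X\to E$, let $y$ be its image, and let $t$ and $g$ be as in Lemma~\ref{Order}. There are local parameters $v,w$ at $x$ with $t=vw$. Write
\[
\tilde t=\tilde v\tilde w+p\,c,\qquad\phi^*\tilde v=\tilde v^q+p\,\alpha,\qquad\phi^*\tilde w=\tilde w^q+p\,\beta.
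\]
Since $\tilde t^{\,q}=\tilde v^q\tilde w^q$, applying $\phi^*$ to the first equation gives $g=v^q\beta+w^q\alpha+c^q$. Hence $g-g(y)$ lies in the ideal $(v^q,w^q)$. It is a power series in $t=vw$, so it must be divisible by~$t^q$. This contradicts Lemma~\ref{Order}.
\end{proof}

\subsection{Rational surfaces}

We use two known results. An $F$-liftable rational surface is toric \cite[Theorem~6.9]{AWZ2}. For a smooth projective toric variety $Z$ with torus~$T$, the group $\Aut^0(Z)$ is generated by $T$ and the \emph{root subgroups}, which are copies of $\BG_a$ normalized by~$T$ \cite{De}. By the \emph{boundary} of $Z$ we mean the complement of the open orbit.

\begin{proposition}\label{Rational}
An $F^\infty$-liftable rational surface is toric.
\end{proposition}

\begin{proof}
Let $X$ be a counterexample with minimal Picard number. Minimal rational surfaces are toric, so $X=\Bl_xZ$ for a surface~$Z$, which is toric by the choice of~$X$. We claim that $X$ is the blow-up of a toric surface in one or two distinct boundary points.

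We may assume that $x$ lies in the open orbit. A root subgroup cannot fix~$x$, since it would then fix the whole open orbit. As there are no non-constant maps from $\BG_a$ to a torus, any root subgroup moves $x$ into the boundary. This proves the claim if $Z$ has a root subgroup.

Otherwise $Z$ is neither $\BP^2$ nor a Hirzebruch surface. Hence $Z=\Bl_yZ'$ for a toric surface $Z'$ and a torus fixed point~$y$. The surface $\Bl_xZ'$ is a blow-down of~$X$, so it is toric by minimality. Its torus preserves the exceptional curve and hence acts on $Z'$ fixing~$x$. The torus of $Z'$ acts freely on the orbit of~$x$, so $\Aut^0(Z')$ is larger than that torus. Thus $Z'$ has a root subgroup, and an element $g$ of it moves $x$ into the boundary. The orbit of $y$ under this root subgroup is stable under the torus and has dimension $\le1$. So $g(y)$ lies in the boundary as well. Since $X$ is isomorphic to the blow-up of $Z'$ in $g(x)$ and $g(y)$, the claim follows.

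On a toric surface let $\sigma$ be a section of $\omega^{-1}$ whose divisor is the boundary. Up to a scalar, $\sigma^{p-1}$ is a Frobenius splitting \cite[\S1.3]{BK}. As $\sigma$ vanishes at the points that are blown up, it extends to a section of $\omega_X^{-1}$. Therefore $X$ is $F$-split. By Proposition~\ref{Criterion}~(c) it is $F$-liftable and hence toric, contrary to assumption.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{0Surfaces}]
Toric surfaces are $F$-liftable \cite{BTLM}, and abelian surfaces are covered by Example~\ref{Abelian}. A hyperelliptic surface in characteristic $p\ge5$ has an \'etale cover by an abelian surface whose degree is divisible only by the primes $2$ and~$3$ \cite{BM}. So it is $F^\infty$-liftable by Lemma~\ref{Permanence}~(b). The surfaces in (c) and (d) are $F^\infty$-liftable by Theorem~\ref{Supersingular} and Proposition~\ref{Ordinary}.

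Conversely, let $X$ be an $F^\infty$-liftable surface, and apply Theorem~\ref{Dichotomy}. If $T_X$ is numerically flat, then $K_X$ is numerically trivial and $c_2(X)=0$. As $p\ge5$, the classification of surfaces \cite{BM} shows that $X$ is abelian or hyperelliptic.

Otherwise $X$ is separably uniruled. It then has Kodaira dimension $-\infty$ and is birationally ruled. If it is rational, it is toric by Proposition~\ref{Rational}. If not, it is an iterated blow-up of a $\BP^1$-bundle over a curve $E$ of positive genus. By Lemma~\ref{Permanence}~(a) the curve $E$ is $F^\infty$-liftable, so it is elliptic by Theorem~\ref{Dichotomy}. By Proposition~\ref{BlowUp} no blow-ups occur. Finally, Proposition~\ref{Ordinary} excludes $\BP(V_E)$ when $E$ is ordinary.
\end{proof}

\begin{corollary}
For $p\ge5$, every $F^\infty$-liftable surface has a finite flat cover which is a toric fibration over an abelian variety.
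\end{corollary}

\begin{proof}
This is clear in cases (a) and (b) of Theorem~\ref{0Surfaces}. In cases (c) and (d), Lemma~\ref{Split} shows that the pullback along a suitable isogeny $[m]$ is the projective bundle of a sum of two line bundles.
\end{proof}

\end{document}
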